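\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
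\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf\boldmath A short proof of Vaes's theorem on one-cohomology \vspace{0.5ex}\\ and group measure space decompositions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $\Gamma$ be a group with a suitably rigid subgroup and an unbounded $1$-cocycle into a representation that is mixing relative to a family of subgroups. A theorem of Vaes locates the type I algebra $B$ in any decomposition $B \rtimes \Lambda$ of a corner of a II$_1$ factor $A \rtimes \Gamma$ with $A$ of type I. We give a short proof of the full theorem, in which the analysis of the deformation is reduced to two Cauchy-Schwarz estimates in an ultrapower. The argument also applies to direct products with more than two factors.
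\end{abstract}

\section{Introduction and main result}

To recover a free ergodic probability measure preserving action $\Gamma \actson (X,\mu)$ from its II$_1$ factor $\rL^\infty(X) \rtimes \Gamma$, one first has to recognize the subalgebra $\rL^\infty(X)$. One therefore looks for groups $\Gamma$ such that, in every other group measure space decomposition $\rL^\infty(Y) \rtimes \Lambda$ of this factor, $\rL^\infty(Y)$ is unitarily conjugate to $\rL^\infty(X)$.

The first results, due to Ozawa and Popa \cite{OP07} and to Peterson \cite{Pe09}, concerned profinite actions. Popa and Vaes \cite{PV09} treated arbitrary actions of certain amalgamated free products by transferring rigidity from $\Gamma$ to the unknown group $\Lambda$. Their method was developed further in \cite{FV10,HPV10}. Using closable derivations, Chifan and Peterson \cite{CP10} replaced the free product structure by an unbounded $1$-cocycle into a mixing representation. Vaes \cite{Va10} unified these results on arbitrary actions by allowing the representation to be mixing relative to a family of subgroups. The notes \cite{Ky11} present his proof in the special case of a mixing representation and a property (T) subgroup. The later theorems of \cite{PV11,Io12} deal with all Cartan subalgebras, but they assume weak amenability or an amalgamated free product structure.

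We give a shorter proof of the main theorem of \cite{Va10}. No result of \cite{CP10} or \cite{Va10} is used.

\subsection*{Statement of the main result}

Let $\cS$ be a family of subgroups of a countable group $\Gamma$. A subset of $\Gamma$ is \emph{small} if it is a finite union of sets $g\Sigma h$ with $g,h \in \Gamma$ and $\Sigma \in \cS$. An orthogonal representation $\pi$ of $\Gamma$ on $H_\R$ is \emph{mixing relative to $\cS$} if, for all $\xi,\eta \in H_\R$ and $\eps > 0$, we have $|\langle \pi(g)\xi,\eta\rangle| < \eps$ outside a small set. A group is \emph{anti-(T)} if it has a finite subnormal series, starting from $\{e\}$, whose successive quotients have the Haagerup property.

\begin{definition}[{\cite[Definition 1.1]{Va10}}]
Suppose that $\pi$ is mixing relative to $\cS$, and that $b : \Gamma \to H_\R$ is a $1$-cocycle for $\pi$ which is unbounded on $\Gamma$ and bounded on each $\Sigma \in \cS$. Then $\Gamma$, equipped with $\cS$, belongs to
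\begin{itemize}
\item {\bf class $\cC$} if all $\Sigma \in \cS$ are amenable and some nonamenable $H < \Gamma$ has the relative property (T);
\item {\bf class $\cD$} if all $\Sigma \in \cS$ are anti-(T) and some infinite $H < \Gamma$ has property (T);
\item {\bf class $\cE$} if all $\Sigma \in \cS$ are amenable, $\pi$ is weakly contained in the regular representation, and there are commuting nonamenable subgroups $H,H' < \Gamma$.
\end{itemize}
The class $\cC_n$, respectively $\cD_n$, consists of the products $\Gamma_1 \times \cdots \times \Gamma_n$ with all $(\Gamma_i,\cS_i)$ in $\cC$, respectively in $\cD$. Such a product is equipped with $\cS = \{\Sigma_1 \times \cdots \times \Sigma_n \mid \Sigma_i \in \cS_i\}$.
\end{definition}

For $n \leq 2$, the following is \cite[Theorem 1.2]{Va10}, from which the uniqueness theorems of that article are deduced. The symbol $\prec$ is recalled in Theorem \ref{thm.popa}.

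\begin{theorem}\label{thm.main}
Let $(\Gamma,\cS)$ belong to $\cE$, or to $\cC_n \cup \cD_n$ for some $n \geq 1$. Let $M = A \rtimes \Gamma$ be a II$_1$ factor, let $p \in M$ be a nonzero projection, and suppose that $pMp = B \rtimes \Lambda$. If $A$ and $B$ are of type I, then $B \prec A \rtimes \Sigma$ for some $\Sigma \in \cS$.
\end{theorem}

\subsection*{Structure of the proof}

The cocycle defines a deformation $(\al_t)$ of $M$. An element of the ultrapower $M^\om$ is called \emph{rigid} if $\al_t \to \id$ on it. It is called \emph{tight} if its Fourier coefficients concentrate on small sets, and \emph{escaping} if they leave all small sets. We keep the plan of \cite{PV09,CP10,Va10}: find a rigid escaping sequence in $\Lambda$, deduce that $B$ is rigid, and conclude that $B$ is tight. The simplifications are the following.

\begin{itemize}
\item The projection $P_\cS$ onto the tight vectors is a bimodule map over the whole dilation of $M$. This gives the estimate
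$$\|\delta_t(a)\,(x - P_\cS x)\|_2 \leq \|\al_t(x) - x\|_2 + \|\al_t(y) - y\|_2 \quad\text{whenever}\;\; ax = ya \; ,$$
for contractions $a \in M$ and $x,y \in M^\om$, where $\delta_t(a)$ is the part of $\al_t(a)$ orthogonal to $M$. No assumption is made on the position of $x$.

The corresponding step in \cite{Va10}, Case 2 in the proof of Theorem 4.1, only keeps $\|\delta_t(a)\|_2$ away from its largest possible value. Uniform convergence is recovered there through $s$-malleability, an intertwiner in the dilation and a control of relative commutants \cite[Lemmas 3.2 and 3.8, Proposition 3.9]{Va10}. Our estimate gives convergence directly, so this recovery is not needed. The same estimate replaces the normalizer theorem \cite[Theorem 3.10]{Va10}.

\item One observation about one-sided ideals, Lemma \ref{lem.ideal}, handles the corners, both for rigidity and for tightness. The transfer of rigidity amounts to choosing a point at which a function does not exceed its mean.

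\item For direct products, we show that two different factors cannot both escape in the same coordinate. Counting then shows that some factor escapes in each coordinate.
\end{itemize}

Several ideas are taken from earlier work. The deformation is Sinclair's \cite{Si10}. Ultrapowers were used for this problem in \cite{CP10}, for a normal subgroup $\Sigma$, in which case the tight elements form an algebra. Orthogonality of bimodules inside an ultrapower goes back to Popa \cite{Po83} and is combined with a deformation in \cite{Io12}. The two estimates of Lemma \ref{lem.ineq} descend from arguments in \cite{Pe06,Pe09,CP10,Va10}. In particular, the Gaussian computation in Lemma \ref{lem.mixing} and the idea of the second estimate come from \cite[Section 4]{Va10}. The use of the comultiplication comes from \cite{PV09}, Lemmas \ref{lem.tempered} and \ref{lem.escape} are variants of lemmas in \cite{IPV10,HPV10}, and the spectral gap argument is Popa's \cite{Po06}.

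We use without proof Popa's intertwining theorem, the Gaussian construction, the fact that bounded cocycles are inner, and the standard facts on property (T) and weak containment listed in Section \ref{sec.proof}.

\section{Intertwining-by-bimodules in the ultrapower}\label{sec.intertwining}

\begin{theorem}[{\cite[Theorem 2.1]{Po03}; see also \cite[Appendix F]{BO08}}]\label{thm.popa}
Let $(M,\tau)$ be a tracial von Neumann algebra, with von Neumann subalgebras $B \subset pMp$ and $M_0 \subset M$. The following conditions are equivalent, and are denoted by $B \prec M_0$.
\begin{itemize}
\item There are a normal, possibly non-unital, $*$-homomorphism $\psi : B \to \M_d(\C) \ot M_0$ and a nonzero partial isometry $V \in \M_{1,d}(\C) \ot pM$ with $aV = V\psi(a)$ for all $a \in B$.
\item There is a nonzero $B$-central vector in $p\,\rL^2(\langle M,e_{M_0}\rangle)\,p$, where $\rL^2(\langle M,e_{M_0}\rangle) = \rL^2(M) \ot_{M_0} \rL^2(M)$.
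\end{itemize}
\end{theorem}

In Sections \ref{sec.intertwining} to \ref{sec.normalizing}, $M = N \rtimes \Gamma$ is the crossed product of an arbitrary trace preserving action, and $\cS$ is a nonempty countable family of subgroups of $\Gamma$. Fix small sets $F_1 \subset F_2 \subset \cdots$ such that every small set lies in some $F_k$. Fix a free ultrafilter $\om$ on $\N$. For a bounded set $X \subset M$, let $X^\om \subset M^\om$ be the set of elements represented by sequences in $X$. For a subgroup $G < \cU(pMp)$, let $G''$ be the von Neumann subalgebra of $pMp$ that it generates.

For $F \subset \Gamma$, put $P_F(\sum_g x_g u_g) = \sum_{g \in F} x_g u_g$. We have
$$P_{g\Sigma h}(x) = u_g E_{N \rtimes \Sigma}(u_g^* x u_h^*)u_h \quad\text{and}\quad 1-P_{F \cup F'} = (1-P_F)(1-P_{F'}) \; .$$
So for small $F$, the map $P_F$ is bounded in operator norm. It acts termwise on $M^\om$ and defines an orthogonal projection on $\rL^2(M^\om)$. Let $P_\cS$ be the increasing limit of the projections $P_{F_k}$, and let $\cT$ be its range. Then $\cT$ is the closed linear span of the spaces $u_g (N \rtimes \Sigma)^\om u_h$ with $g,h \in \Gamma$ and $\Sigma \in \cS$. It is stable under the adjoint and under left and right multiplication by $N$ and the $u_g$. Hence \emph{$P_\cS$ is $M$-bimodular and commutes with the adjoint.}

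\begin{definition}
A vector $\xi \in \rL^2(M^\om)$ is \emph{tight} if $P_\cS \xi = \xi$, and \emph{escaping} if $P_\cS \xi = 0$. A bounded set $X \subset M$ is \emph{tight} if $X^\om \subset \cT$.
\end{definition}

Equivalently, $X$ is tight when $\sup_{x \in X}\|x - P_{F_k}x\|_2 \to 0$. Indeed, if the limit is positive, a sequence $x_k \in X$ with $\inf_k \|x_k - P_{F_k}x_k\|_2 > 0$ defines an element outside $\cT$. The other implication is immediate.

\begin{lemma}\label{lem.ideal}
Let $\cK \subset \rL^2(M^\om)$ be a closed $M$-$M$-subbimodule and $G < \cU(pMp)$. There is a projection $z = z_\cK(G)$ in $pMp$ such that, for all $r \in pM$,
$$r = zr \quad\Longleftrightarrow\quad G^\om r \subset \cK \quad\Longleftrightarrow\quad r^* G^\om r \subset \cK \; .$$
It commutes with every unitary of $pMp$ that normalizes $G$, and in particular with $G$.
\end{lemma}
\begin{proof}
The right ideal $\{r \in pM \mid G^\om r \subset \cK\}$ is $\|\cdot\|_2$-closed in $M$, so it equals $zM$ for a projection $z \leq p$. It is stable under left multiplication by the normalizer of $G$, which therefore commutes with $z$.

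Clearly $G^\om r \subset \cK$ implies $r^*G^\om r \subset \cK$. Conversely, assume that $r^*G^\om r \subset \cK$. The left ideal $\{a \in Mp \mid aG^\om r \subset \cK\}$ is closed and stable under right multiplication by $G$. So it equals $Mz'$ for a projection $z'$ commuting with $G$. It contains $r^*$, whence $G^\om r = G^\om z' r = z' G^\om r \subset \cK$.
\end{proof}

\begin{lemma}\label{lem.popa}
Let $G < \cU(pMp)$ and $z = z_\cT(G)$. Then $z \neq 0$ if and only if $G'' \prec N \rtimes \Sigma$ for some $\Sigma \in \cS$. Moreover, there is a $w \in G^\om$ such that $w(p-z)$ is escaping.
\end{lemma}
\begin{proof}
If $G'' \prec N \rtimes \Sigma$, take $V$ and $\psi$ as in Theorem \ref{thm.popa}. Then $GVV^* = V\psi(G)V^*$ is tight, so $z \neq 0$. If $z \neq 0$, no $w \in G^\om$ is escaping, because $wz$ is tight and nonzero.

Suppose that no element of $G^\om$ is escaping. Then $c := \inf_{u \in G}\|P_{F_k}u\|_2^2 > 0$ for some $k$. Write $F_k = \bigcup_i g_i\Sigma_i h_i$ and let $e_i$ be the Jones projection of $N \rtimes \Sigma_i$. In $\bigoplus_i \rL^2(\langle M,e_i\rangle)$, the vectors $\xi = (u_{h_i}^* e_i u_{h_i})_i$ and $\eta = (u_{g_i} e_i u_{g_i}^*)_i$ satisfy
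$$\langle u\xi u^*,\eta\rangle = \sum_i \|P_{g_i\Sigma_i h_i}u\|_2^2 \geq c \quad\text{for all}\;\; u \in G \; .$$
So the vector of least norm in the closed convex hull of $\{u \xi u^* \mid u \in G\}$ is nonzero and $G''$-central. Hence $G'' \prec N \rtimes \Sigma_i$ for some $i$.

This proves the equivalence, and shows that $G^\om$ has an escaping element when $z = 0$. For the last assertion, apply this to the group $G(p-z)$, for which $z_\cT(G(p-z)) = 0$.
\end{proof}

\section{\boldmath The deformation associated with a $1$-cocycle}\label{sec.deformation}

In this section and the next, $\pi$ is mixing relative to $\cS$, and $b : \Gamma \to H_\R$ is a $1$-cocycle for $\pi$ that is bounded on each $\Sigma \in \cS$.

\subsection{Rigid sets}

The Gaussian algebra $(D,\tau)$ of $H_\R$ is generated by unitaries $W(\eta)$, $\eta \in H_\R$, with
$$W(\eta+\eta') = W(\eta)W(\eta') \quad\text{and}\quad \tau(W(\eta)) = \exp(-\|\eta\|^2) \; .$$
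The group $\Gamma$ acts on it by $g \cdot W(\eta) = W(\pi(g)\eta)$. Put $\Mtil = (D \ovt N) \rtimes \Gamma$. For $t > 0$, let $\al_t$ be the trace preserving automorphism of $\Mtil$ that fixes $D \ovt N$ pointwise and sends $u_g$ to $W(tb(g))u_g$, as in \cite{Si10}. We apply $\al_t$ and the conditional expectation $E : \Mtil \to M$ termwise to $\Mtil^\om$, and extend them to $\rL^2(\Mtil^\om)$.

Since $\Mtil$ is itself a crossed product by $\Gamma$, Section \ref{sec.intertwining} applies to it. So \emph{$P_\cS$ extends to an $\Mtil$-bimodular orthogonal projection on $\rL^2(\Mtil^\om)$.}

For $x \in M^\om$, write
$$|x|_t = \|\al_t(x) - x\|_2 \quad\text{and}\quad \delta_t(x) = \al_t(x) - E(\al_t(x)) \; .$$
Let $f_t(g) = \exp(-t^2\|b(g)\|^2)$. If $x = \sum_g x_g u_g \in M$, then $|x|_t^2 = 2\sum_g (1-f_t(g))\|x_g\|_2^2$ and $\|\delta_t(x)\|_2^2 = \sum_g (1-f_t(g)^2)\|x_g\|_2^2$. Thus
\begin{equation}\label{eq.transversal}
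|x|_t \downarrow 0 \;\;\text{as}\;\; t \downarrow 0 \quad\text{and}\quad |x|_t \leq \sqrt{2}\,\|\delta_t(x)\|_2 \qquad\text{for all}\;\; x \in M \; .
\end{equation}
Since $\al_t$ is multiplicative and $1-E$ is $M^\om$-bimodular, all contractions $x,a,y \in M^\om$ satisfy
\begin{equation}\label{eq.modular}
\|\delta_t(xay) - x\delta_t(a)y\|_2 \leq \|\al_t(xay) - x\al_t(a)y\|_2 \leq |x|_t + |y|_t \; .
\end{equation}

A bounded set $X \subset M^\om$ is \emph{rigid} if $\sup_{x \in X}|x|_t \to 0$ as $t \to 0$. An element $x$ is rigid if $\{x\}$ is. Sums, products and adjoints of rigid sets are rigid, and $|x|_t \leq 2\|x\|_2$. So the rigid elements form a von Neumann algebra $\cR$ with $M \subset \cR \subset M^\om$.

If $X \subset M$ is rigid, so is the set $X^\om$. If a bounded set $X \subset M$ is not rigid, there are $x_k \in X$ with $\inf_k |x_k|_{1/k} > 0$, and $(x_k) \notin \cR$ by monotonicity in $t$. So $X$ is rigid if and only if $X^\om \subset \cR$. We write $z_\cR(G)$ for the projection of Lemma \ref{lem.ideal} with $\cK = \rL^2(\cR)$.

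\begin{lemma}\label{lem.ball}
Let $G < \cU(pMp)$ and $r \in pM$. If $Gr$ is rigid, then so is $(G'')_1\, r$.
\end{lemma}
\begin{proof}
Replacing $G$ by $Gz_\cR(G)$, we may assume that $G$ is rigid. We use the standard convexity argument. Put $\eps = \sup_{u \in G}|u|_t$, and let $y$ be the element of least $\|\cdot\|_2$-norm in the closed convex hull of $\{u\al_t(u)^* \mid u \in G\}$. Then $\|y-p\|_2 \leq \eps$, $\|y - \al_t(p)\|_2 \leq \eps$, and $ay = y\al_t(a)$ for all $a \in G''$. Hence $|a|_t \leq 2\eps$ for all $a \in (G'')_1$.
\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{lem.mixing}
Let $\xi \in \rL^2(M^\om)$ and $x,y \in M^\om$ be escaping. For all $a_1,a_2,a_3 \in \Mtil$,
$$E(a_1 \xi a_2) = E(a_1)\,\xi\,E(a_2) \quad\text{and}\quad E(a_1 x a_2 y a_3) = E(a_1 x E(a_2) y a_3) \; .$$
\end{lemma}
\begin{proof}
Both identities are linear and weakly continuous in each $a_i$. The elements $W(\eta)m$ with $m \in M$ span a weakly dense subspace of $\Mtil$, and so do the elements $mW(\eta)$. Since $E$ is $M$-bimodular and $my$ is escaping, we may assume that $a_i = W(\eta_i)$.

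Put $\lambda_i = \tau(a_i)$ and $\vphi_{ij}(\,\cdot\,) = (\lambda_i\lambda_j)^{-1}E(a_i \,\cdot\, a_j)$. The map $\vphi_{ij}$ multiplies the $g$-th Fourier coefficient by $\exp(-2\langle \eta_i,\pi(g)\eta_j\rangle)$. This bounded function is arbitrarily close to $1$ outside a suitable small set. So $\vphi_{ij}$ fixes every escaping vector, which is the first identity.

Expanding $\|\eta_1 + \pi(g)\eta_2 + \pi(gh)\eta_3\|^2$ gives
$$E(a_1 x' a_2 y' a_3) = \lambda_1\lambda_2\lambda_3 \; \vphi_{13}\bigl(\vphi_{12}(x')\,\vphi_{23}(y')\bigr)$$
for $x' \in Nu_g$ and $y' \in Nu_h$. By linearity and normality this holds for all $x',y' \in M$, and hence in $M^\om$. For the escaping elements $x$ and $y$, the right hand side is $\lambda_1\lambda_2\lambda_3\,\vphi_{13}(xy) = \lambda_2 E(a_1xya_3)$.
\end{proof}

\begin{lemma}\label{lem.ineq}
Let $a \in M$ and $x,y \in M^\om$ be contractions, and let $t > 0$.
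\begin{enumerate}
\item If $ax = ya$, then $\|\delta_t(a)\,(x - P_\cS x)\|_2 \leq |x|_t + |y|_t$.
\item If $a = x^*yx$ with $x$ escaping and $y$ tight, then $\|\delta_t(a)\|_2 \leq 2|x|_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta = \delta_t(a)$, so that $\zeta \in \Mtil$ and $E(\zeta) = 0$.

1. Put $\xi = x - P_\cS x$. By Lemma \ref{lem.mixing},
$$\langle y\al_t(a), \zeta\xi\rangle = \langle y, E(\zeta\,\xi\,\al_t(a)^*)\rangle = 0 \; .$$
Using first that $P_\cS$ is $\Mtil$-bimodular and then that $\zeta\xi \perp \rL^2(M^\om)$, we get
$$\langle \al_t(a)x,\zeta\xi\rangle = \langle \al_t(a)\xi,\zeta\xi\rangle = \|\zeta\xi\|_2^2 \; .$$
By Cauchy-Schwarz and \eqref{eq.modular}, $\|\zeta\xi\|_2 \leq \|\al_t(a)x - y\al_t(a)\|_2 \leq |x|_t + |y|_t$.

2. Let $\Sigma \in \cS$. Since $b$ is bounded on $\Sigma$, there is an $\eta \in H_\R$ with $b(g) = \pi(g)\eta - \eta$ for $g \in \Sigma$. On $N \rtimes \Sigma$, the map $\al_t$ is then conjugation by $W(-t\eta)$. So $\al_t$ sends $u_g(N \rtimes \Sigma)^\om u_h$ into $\Mtil M^\om \Mtil$. It follows that $\al_t(y)$ lies in the closed linear span of $\Mtil M^\om \Mtil$. By the second identity of Lemma \ref{lem.mixing}, $x\zeta x^*$ is orthogonal to that span. Therefore $\langle x^*\al_t(y)x,\zeta\rangle = 0$, and \eqref{eq.modular} gives
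\[ \|\zeta\|_2^2 = \langle \al_t(x^*yx) - x^*\al_t(y)x,\zeta\rangle \leq 2|x|_t\,\|\zeta\|_2 \; . \qedhere \]
\end{proof}

\section{Rigid escaping normalizers force tightness}\label{sec.normalizing}

\begin{proposition}\label{prop.key}
Let $G < \cU(pMp)$ and $z = z_\cR(G)$.
\begin{enumerate}
\item If $x \in pM^\om p$ and the set $\{uxu^* \mid u \in G\}$ is rigid, then $(p-z)x$ is tight.
\item Assume that $G$ is abelian. Let $v \in M^\om$ be represented by unitaries of $pMp$ that normalize $G$, and let $r \in pM$. If $vr$ is rigid and escaping, then $Gr$ is rigid.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $x$ and $r$ are contractions.

1. Put $\xi = x - P_\cS x$. For $a \in M$ we have $\|a\xi\|_2 = \|(1-P_\cS)(ax)\|_2 \leq \|a\|_2$. So there is a positive contraction $h \in pMp$ with $\langle a\xi,\xi\rangle = \tau(ah^2)$ for all $a \in M$. Taking $a = E(c^*c)$ shows that $\|c\xi\|_2 = \|ch\|_2$ for all $c \in \Mtil$. For $u \in G$ we have $ux = (uxu^*)u$. By \eqref{eq.modular} and Lemma \ref{lem.ineq}(1),
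$$\|\delta_t(uh)\|_2 \leq |h|_t + \|\delta_t(u)h\|_2 = |h|_t + \|\delta_t(u)\xi\|_2 \leq |h|_t + |x|_t + |uxu^*|_t \; .$$
By \eqref{eq.transversal}, $Gh$ is rigid. Hence $(p-z)h = 0$, and so $(p-z)\xi = 0$.

2. Put $r_0 = (p-z)r$. Since $z$ commutes with $v$, the element $x = vr_0 = (p-z)vr$ is rigid and escaping. Let $u \in G$. Then $vuv^* \in G^\om$ commutes with $G$. Since $G \subset \cR$, the rigid element $E_\cR(vuv^*)$ also commutes with $G$. By part 1, the contraction $y = (p-z)E_\cR(vuv^*)$ is tight. Since $x \in \cR$,
$$x^*yx = E_\cR(x^*vuv^*x) = r_0^*ur_0 \; .$$
Lemma \ref{lem.ineq}(2) gives $\|\delta_t(r_0^*ur_0)\|_2 \leq 2|x|_t$, a bound independent of $u$. So $r_0^*Gr_0$ is rigid. By Lemma \ref{lem.ideal}, $r_0 = zr_0 = 0$. Thus $r = zr$.
\end{proof}

If a II$_1$ factor is a crossed product of a type I algebra $B$, the action on $\cZ(B)$ is ergodic. So $B \cong \M_m(\C) \ot \cZ(B)$ for some $m$, and with matrix units $e_{ij}$ we have
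\begin{equation}\label{eq.typeI}
(B)_1 \subset \sum_{i,j=1}^m e_{ij}\,(\cZ(B))_1 \; .
\end{equation}

\begin{theorem}\label{thm.key}
Assume that $b$ is unbounded, that $M$ is a II$_1$ factor, and that $pMp = B \rtimes \Lambda$ with $p \neq 0$ and $B$ of type I. Let $\cV = \{v_s \mid s \in \Lambda\}$ be the group of canonical unitaries.
\begin{enumerate}
\item If $\cV^\om$ contains a rigid escaping element, then $\cU(B)$ is tight.
\item We have $z_\cR(\cV) \leq z_\cT(\cV)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G = \cU(B)\cV$ generates the factor $pMp$, so $z_\cR(G)$ is $0$ or $p$. In the second case $(pMp)_1$ is rigid by Lemma \ref{lem.ball}. Then $(M)_1$ is rigid, because $1$ is a finite sum of projections subequivalent to $p$. This is impossible, since $|u_g|_t^2 = 2 - 2\exp(-t^2\|b(g)\|^2)$ and $b$ is unbounded. So $z_\cR(G) = 0$.

We claim that \emph{if $vr$ is rigid and escaping for some $v \in \cV^\om$ and some nonzero $r \in pM$, then $\cU(B)$ is tight and $z_\cR(\cV) = 0$.} By Proposition \ref{prop.key}(2), the projection $z_\cR(\cU(\cZ(B)))$ is nonzero. It commutes with $G$, so it equals $p$. By Lemma \ref{lem.ball} and \eqref{eq.typeI}, $\cU(B)$ is rigid. The rigid set $\cU(B)^\om$ is stable under conjugation by $G$, so all its elements are tight by Proposition \ref{prop.key}(1). Also, $Gz_\cR(\cV)$ is the product of the rigid sets $\cU(B)$ and $\cV z_\cR(\cV)$. Hence $z_\cR(\cV) \leq z_\cR(G) = 0$, and the claim is proved.

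Part 1 is the case $r = p$. For part 2, put $q = z_\cR(\cV)$, $q' = z_\cT(\cV)$ and $r = (p-q')q$. By Lemma \ref{lem.popa}, take $v \in \cV^\om$ with $v(p-q')$ escaping. Then $vr = (p-q')vq$ is both escaping and rigid. If $r$ were nonzero, the claim would give $q = 0$, a contradiction. So $r = 0$.
\end{proof}

\section{Transfer of rigidity by averaging}\label{sec.transfer}

From now on, $M = A \rtimes \Gamma$ is a II$_1$ factor and $pMp = B \rtimes \Lambda$, with $A$ and $B$ of type I. Take an integer $d \geq 1/\tau(p)$ and put
$$B_d = \M_d(\C) \ot B \; , \qquad Q = \M_d(\C) \ot pMp = B_d \rtimes \Lambda \; .$$
We give $Q$ its normalized trace and again write $v_s$ for its canonical unitaries. Fix an isomorphism $\iota$ of $M$ onto a corner of $Q$. Define the normal $*$-homomorphisms
$$\Delta : Q \to Q \ovt M : \Delta(av_s) = av_s \ot v_s \;\; (a \in B_d,\, s \in \Lambda) \qquad\text{and}\qquad \theta = \Delta \circ \iota \; .$$
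Put $p' = \theta(1)$, so that $p' \leq 1 \ot p$. For $H < \Gamma$, write $\theta(H) = \{\theta(u_h) \mid h \in H\}$.

We view $Q \ovt M$ as $(Q \ovt A) \rtimes \Gamma$. Its Fourier projections are $1 \ot P_F$ and its deformation is $\id \ot \al_t$. We keep the notations $P_F$, $\al_t$, $z_\cT$ and $z_\cR$ for this crossed product. For $x = \sum_s x_sv_s \in Q$ and any bounded operator $T : \rL^2(M) \to \rL^2(\Mtil)$, orthogonality of the $x_s v_s$ gives
\begin{equation}\label{eq.average}
\|(1 \ot T)\Delta(x)\|_2^2 = \sum_{s \in \Lambda}\|x_s\|_2^2\;\|T(v_s)\|_2^2 \; .
\end{equation}

\begin{proposition}\label{prop.transfer}
Let $(b,\pi,\cS)$ be as in Section \ref{sec.deformation}, with $b$ unbounded, and let $H < \Gamma$. If $\theta(H)$ is rigid and $z_\cT(\theta(H)) = 0$, then $\cU(B)$ is tight.
\end{proposition}
\begin{proof}
Put $c = \tau(\iota(1))$. For $l \geq 1$, choose $t_l > 0$ with $|\theta(u_h)|_{t_l}^2 \leq 4^{-l}c$ for all $h \in H$. Fix $k \geq 1$. By Lemma \ref{lem.popa}, there is an $h \in H$ with $\|P_{F_k}\theta(u_h)\|_2^2 \leq c/k$. Write $\iota(u_h) = \sum_s x_sv_s$. By \eqref{eq.average}, the function
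$$s \mapsto k\,\|P_{F_k}v_s\|_2^2 + \sum_{l \geq 1}2^l\,|v_s|_{t_l}^2$$
has mean at most $2$ for the probability measure $s \mapsto \|x_s\|_2^2/c$ on $\Lambda$. Choose $s_k$ at which its value is at most $2$. Then $v = (v_{s_k})_k$ is escaping, and $|v|_t^2 \leq 2^{1-l}$ whenever $t \leq t_l$. So Theorem \ref{thm.key}(1) applies.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

It remains to check the two hypotheses of Proposition \ref{prop.transfer}. We use the following standard facts.

\begin{itemize}
\item[(T)] If $H < \Gamma$ has the relative property (T), positive definite functions on $\Gamma$ that converge pointwise to a constant do so uniformly on $H$ \cite{Jo05}. We apply this to functions $g \mapsto \tau(c_g^*\Phi(c_g))$. These are positive definite when $\Phi$ is a completely positive map on a tracial von Neumann algebra and $g \mapsto c_g$ is a homomorphism into the unitary group of a corner.

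\item[(W)] Weak containment of bimodules is preserved by restriction to subalgebras and corners, and by tensoring with a fixed bimodule. Call a bimodule \emph{weakly coarse} if it is weakly contained in the coarse bimodule. If $M_0$ is an amenable von Neumann subalgebra of a tracial von Neumann algebra $M_1$, then $\rL^2(M_1) \ot_{M_0} \rL^2(M_1)$ is weakly coarse. See \cite{AD95}.
\end{itemize}

\begin{lemma}\label{lem.tempered}
Let $\cK$ be a weakly coarse $M$-$M$-bimodule. The representation $\xi \mapsto \theta(u_g)\xi\theta(u_g)^*$ of $\Gamma$ on $p'(\rL^2(Q) \ot \cK)p'$ is weakly contained in the regular representation.
\end{lemma}
\begin{proof}
View $\rL^2(Q) \ot p\cK p$ as a $Q$-$Q$-bimodule through $\Delta$. By (W), it is weakly contained in the bimodule obtained by replacing $p\cK p$ with the coarse $\rL\Lambda$-$\rL\Lambda$-bimodule $\ell^2(\Lambda) \ot \ell^2(\Lambda)$. Writing $1_s$ for the basis vectors of $\ell^2(\Lambda)$, the formula
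$$(av_s \ot_{B_d} v_{s'}) \ot 1_r \mapsto av_{ss'} \ot 1_{sr} \ot 1_{s'} \qquad (a \in B_d,\; r,s,s' \in \Lambda)$$
defines a $Q$-bimodular unitary from $(\rL^2(Q) \ot_{B_d} \rL^2(Q)) \ot \ell^2(\Lambda)$ onto that bimodule. Here the last tensor factor of the domain only counts multiplicity. Since $B_d$ is amenable, $\rL^2(Q) \ot p\cK p$ is weakly coarse. Cutting down by $\iota(1)$, we see that $p'(\rL^2(Q) \ot \cK)p'$ is a weakly coarse $M$-$M$-bimodule through $\theta$. Finally, conjugation by the $u_g$ on the coarse $M$-$M$-bimodule is a multiple of the regular representation.
\end{proof}

\begin{lemma}\label{lem.escape}
Let $H,\Sigma < \Gamma$ with $H$ nonamenable. Assume either that $\Sigma$ is amenable, or that $H$ has property (T) and $\Sigma$ is anti-(T). Then $\theta(H)'' \not\prec Q \ovt (A \rtimes \Sigma)$.
\end{lemma}
\begin{proof}
If $\Sigma$ is amenable, $\cK = \rL^2(M) \ot_{A \rtimes \Sigma} \rL^2(M)$ is weakly coarse. The $\rL^2$-space of the basic construction for $Q \ovt (A \rtimes \Sigma) \subset Q \ovt M$ is $\rL^2(Q) \ot \cK$. By Lemma \ref{lem.tempered}, its corner under $p'$ has no nonzero $\theta(H)$-central vector. Theorem \ref{thm.popa} gives the conclusion.

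In the second case, write $N = Q \ovt A$. Suppose that $\theta(H)'' \prec N \rtimes \Sigma$, and let $\Sigma_0 \lhd \Sigma$ be such that $\Sigma/\Sigma_0$ has the Haagerup property. We show that $\theta(H)'' \prec N \rtimes \Sigma_0$. Repeating this step leads to the trivial subgroup, contradicting the first case.

Take $V$ and $\psi$ as in Theorem \ref{thm.popa}, and put $c_h = \psi(\theta(u_h)) \in (\M_m(\C) \ot N) \rtimes \Sigma$. Take positive definite functions $\vphi_k : \Sigma \to [0,1]$ that tend to $1$ pointwise and come from $c_0$-functions on $\Sigma/\Sigma_0$. Applying (T) to $H < H$ and to the Fourier multipliers of the $\vphi_k$, we get
$$\sup_{h \in H}\;\sum_{g \in \Sigma}(1-\vphi_k(g))\,\|P_{\{g\}}c_h\|_2^2 \to 0 \; .$$
Each $\vphi_k$ is at most $1/2$ outside finitely many cosets of $\Sigma_0$. So the matrix entries of the $c_h$ form a tight set for the family $\{\Sigma_0\}$. The same then holds for $\theta(H)VV^* = \{Vc_hV^* \mid h \in H\}$, and Lemma \ref{lem.popa} gives $\theta(H)'' \prec N \rtimes \Sigma_0$.
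\end{proof}

We now prove Theorem \ref{thm.main}. We may assume that $\cS$ is countable. Indeed, we can replace $H_\R$ by the closed linear span of $b(\Gamma)$, which is invariant and separable. Then $\pi$ is mixing relative to a countable subfamily of $\cS$, which is nonempty because $H_\R \neq 0$. For a direct product, we do this in each factor. By Lemma \ref{lem.popa}, it suffices to prove that $\cU(B)$ is tight.

\subsection*{\boldmath The classes $\cC$, $\cD$ and $\cE$}

Let $H$ be the subgroup in the definition of the class. It is nonamenable in all three cases. By Lemmas \ref{lem.escape} and \ref{lem.popa}, $z_\cT(\theta(H)) = 0$. By Proposition \ref{prop.transfer}, we only have to show that $\theta(H)$ is rigid. Write $c_g = \theta(u_g)$.

For $\cC$ and $\cD$ this follows from (T), because $|c_g|_t^2 = 2\tau(p') - 2\operatorname{Re}\tau(c_g^*\al_t(c_g))$.

For $\cE$, put $\cK = \rL^2(\Mtil) \ominus \rL^2(M) = (\rL^2(D) \ominus \C1) \ot \rL^2(M)$. The representation of $\Gamma$ on $\rL^2(D) \ominus \C1$ is the direct sum of the positive symmetric powers of the complexification of $\pi$. So it is weakly contained in the regular representation. Hence $\cK$ is weakly contained in $\ell^2(\Gamma) \ot \rL^2(M) \cong \rL^2(M) \ot_A \rL^2(M)$, which is weakly coarse. Since $H'$ is nonamenable, Lemma \ref{lem.tempered} provides a finite set $L \subset H'$ and a $\kappa > 0$ such that
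$$\|\xi\|_2 \leq \kappa\sum_{g \in L}\|c_g\xi c_g^* - \xi\|_2 \quad\text{for all}\;\; \xi \in p'(\rL^2(Q) \ot \cK)p' \; .$$
Let $h \in H$. By \eqref{eq.modular}, $\|c_g\delta_t(c_h)c_g^* - \delta_t(c_h)\|_2 \leq 2|c_g|_t$ for all $g \in H'$. This includes $g = e$, where $c_e = p'$. Taking $\xi = p'\delta_t(c_h)p'$, we obtain
$$\|\delta_t(c_h)\|_2 \leq 2|p'|_t + 2\kappa\sum_{g \in L}\bigl(|c_g|_t + |p'|_t\bigr) \; .$$
The right hand side does not depend on $h$ and tends to $0$. So $\theta(H)$ is rigid.

\subsection*{\boldmath The classes $\cC_n$ and $\cD_n$}

Let $H_i < \Gamma_i$ be the given subgroups and put $H = H_1 \times \cdots \times H_n$. For each $j$, pull back the cocycle, the representation and the family $\cS_j$ along the quotient map $\Gamma \to \Gamma_j$. The resulting data satisfy the assumptions of Section \ref{sec.deformation}. We use the terms $j$-rigid, $j$-tight and $j$-escaping, and the notations $z^j_\cR$ and $z^j_\cT$, for these data. By (T), each $\theta(H_i)$ is $j$-rigid, and so is their product $\theta(H)$.

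If $F^j \subset \Gamma$ is small for the $j$-th family, then $F = F^1 \cap \cdots \cap F^n$ is small for $\cS$, and $P_F = P_{F^1}\cdots P_{F^n}$. So a set that is $j$-tight for every $j$ is tight for $\cS$. By Proposition \ref{prop.transfer}, it therefore suffices to prove that $z^j_\cT(\theta(H)) = 0$ for every $j$.

Put $f_{ij} = p' - z^j_\cT(\theta(H_i))$. By Lemma \ref{lem.ideal}, $f_{ij}$ commutes with $\theta(H)$ and with all unitaries of $\theta(H)' \cap p'(Q \ovt M)p'$. In particular, the $f_{ij}$ commute with each other. We claim that
\begin{equation}\label{eq.square}
\sum_{j=1}^n f_{ij} \geq p' \;\;\text{for every}\;\; i \qquad\text{and}\qquad \sum_{i=1}^n f_{ij} \leq p' \;\;\text{for every}\;\; j \; .
\end{equation}
Summing over the remaining index then forces equality everywhere. The projection $z^j_\cT(\theta(H))$ is orthogonal to $f_{1j},\ldots,f_{nj}$, whose sum is $p'$, so it is zero. It remains to prove \eqref{eq.square}.

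The set $\theta(H_i)\prod_j(p'-f_{ij})$ is $j$-tight for every $j$, hence tight for $\cS$. The groups in $\cS$ are amenable for $\cC_n$ and anti-(T) for $\cD_n$. So Lemmas \ref{lem.escape} and \ref{lem.popa} give $\prod_j(p'-f_{ij}) = 0$. This is the first inequality.

For the second, fix $j$ and $i \neq i'$, and put $z = f_{ij}f_{i'j}$. We must show that $z = 0$. By Lemma \ref{lem.popa}, take $w \in \theta(H_i)^\om$ and $w' \in \theta(H_{i'})^\om$ such that $wz$ and $w'z$ are $j$-escaping. Both $w$ and $w'$ are $j$-rigid and commute with $z$.

\smallskip
{\bf\boldmath Step 1. The set $\theta((M)_1)z$ is $j$-rigid.} Put $z_0 = z^j_\cR(\theta(\cU(A)))$, and $z_l = z^j_\cR(\theta(\Gamma_l))$ for $1 \leq l \leq n$. For $l \geq 1$, the group $\theta(\Gamma_l)$ commutes with some $x \in \{w,w'\}$. By Proposition \ref{prop.key}(1), the $j$-escaping element $(p'-z_l)xz = (p'-z_l)zx$ is also $j$-tight. So it is zero, and $z \leq z_l$.

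Next, $w$ is represented by unitaries that normalize the abelian group $\theta(\cU(\cZ(A)))$. Proposition \ref{prop.key}(2), Lemma \ref{lem.ball} and \eqref{eq.typeI} for $A$ give $z \leq z_0$.

All of $z_0,\ldots,z_n$ commute with $\theta(\Gamma)$. So for $a \in \cU(A)$ and $g = g_1\cdots g_n$ with $g_l \in \Gamma_l$,
$$\theta(au_g)z = \bigl(\theta(a)z_0\bigr)\bigl(\theta(u_{g_1})z_1\bigr)\cdots\bigl(\theta(u_{g_n})z_n\bigr)\,z \; .$$
These elements form a $j$-rigid set. The $au_g$ form a group generating $M$, so Lemma \ref{lem.ball} completes this step.

\smallskip
{\bf\boldmath Step 2. We have $z \leq 1 \ot q$, where $q = z^j_\cR(\cV)$.} Since $Q$ is a II$_1$ factor, there are finitely many partial isometries $V_k \in Q$ with $\sum_k V_kV_k^* = 1$ and $V_k^*V_k \leq \iota(1)$. For $s \in \Lambda$,
$$(1 \ot v_s)z = (v_s^* \ot 1)\sum_k \Delta(V_k)\;\Delta\bigl(V_k^*v_s\iota(1)\bigr)\,z \; .$$
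The deformation fixes $v_s^* \ot 1$, and $V_k^*v_s\iota(1) \in \iota((M)_1)$. So $(1 \ot \cV)z$ is $j$-rigid by Step 1. Consequently $\cV r$ is $j$-rigid for every slice $r = (\tau \ot \id)((c \ot 1)z) \in pMp$, $c \in Q$. Thus $r = qr$ for all these slices, which means that $z = (1 \ot q)z$.

\smallskip
By Theorem \ref{thm.key}(2), the set $\cV q$ is $j$-tight. Apply \eqref{eq.average} to $T(x) = (1-P_F)(xq)$, with $F$ small for the $j$-th family. It shows that $\theta(H_i)(1 \ot q)$ is $j$-tight. By Step 2, $wz = w(1 \ot q)z$ is $j$-tight. It is also $j$-escaping, so $z = 0$. This proves \eqref{eq.square}, and Theorem \ref{thm.main} follows.\hfill\qedsymbol

\begin{thebibliography}{HPV10}\setlength{\itemsep}{0pt}\small

\bibitem[AD95]{AD95} C. Anantharaman-Delaroche, Amenable correspondences and approximation properties for von Neumann algebras. {\it Pacific J. Math.} {\bf 171} (1995), 309--341.

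\bibitem[BO08]{BO08} N.P. Brown and N. Ozawa, {\it C$^*$-algebras and finite-dimensional approximations.} Graduate Studies in Mathematics {\bf 88}, Amer. Math. Soc., 2008.

\bibitem[CP10]{CP10} I. Chifan and J. Peterson, Some unique group-measure space decomposition results. {\it Duke Math. J.} {\bf 162} (2013), 1923--1966.

\bibitem[FV10]{FV10} P. Fima and S. Vaes, HNN extensions and unique group measure space decomposition of II$_1$ factors. {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 2601--2617.

\bibitem[HPV10]{HPV10} C. Houdayer, S. Popa and S. Vaes, A class of groups for which every action is W$^*$-superrigid. {\it Groups Geom. Dyn.} {\bf 7} (2013), 577--590.

\bibitem[Io12]{Io12} A. Ioana, Cartan subalgebras of amalgamated free product II$_1$ factors. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 48} (2015), 71--130.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa and S. Vaes, A class of superrigid group von Neumann algebras. {\it Ann. of Math.} {\bf 178} (2013), 231--286.

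\bibitem[Jo05]{Jo05} P. Jolissaint, On property (T) for pairs of topological groups. {\it Enseign. Math.} {\bf 51} (2005), 31--45.

\bibitem[Ky11]{Ky11} D. Kyed, Uniqueness of group-measure space Cartan subalgebras. Notes after lectures by A. Ioana, arXiv:1110.3508.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra. {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[Pe06]{Pe06} J. Peterson, $L^2$-rigidity in von Neumann algebras. {\it Invent. Math.} {\bf 175} (2009), 417--433.

\bibitem[Pe09]{Pe09} J. Peterson, Examples of group actions which are virtually W$^*$-superrigid. Preprint, arXiv:1002.1745.

\bibitem[Po83]{Po83} S. Popa, Maximal injective subalgebras in factors associated with free groups. {\it Adv. Math.} {\bf 50} (1983), 27--48.

\bibitem[Po03]{Po03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I. {\it Invent. Math.} {\bf 165} (2006), 369--408.

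\bibitem[Po06]{Po06} S. Popa, On the superrigidity of malleable actions with spectral gap. {\it J. Amer. Math. Soc.} {\bf 21} (2008), 981--1000.

\bibitem[PV09]{PV09} S. Popa and S. Vaes, Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity. {\it Invent. Math.} {\bf 182} (2010), 371--417.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups. {\it Acta Math.} {\bf 212} (2014), 141--198.

\bibitem[Si10]{Si10} T. Sinclair, Strong solidity of group factors from lattices in SO$(n,1)$ and SU$(n,1)$. {\it J. Funct. Anal.} {\bf 260} (2011), 3209--3221.

\bibitem[Va10]{Va10} S. Vaes, One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor. {\it Math. Ann.} {\bf 355} (2013), 661--696. arXiv:1012.5377.

\end{thebibliography}

\end{document}
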